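# Stein's Confidence Ball: Recentering at the James–Stein Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein suggested that the usual confidence ball for a normal mean covers more often when it is recentered at the James–Stein estimator. Hwang and Casella proved this for a range of shrinkage constants that stops short of the James–Stein constant. We prove it for the positive-part James–Stein estimator itself, in every dimension $p\ge3$ and at every confidence level up to 99%. For an unknown variance, we treat the ball as a test and bound its size on each orbit of a rotation group. This gives the conclusion at levels from 50% to 99%, for all but finitely many pairs of dimension and degrees of freedom. For prediction from at least four observations it gives the conclusion at all levels, and hence for fuzzy prediction sets. We also prove that the empirical Bayes ball of Casella and Hwang is valid in all large dimensions.

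## 1 Introduction

### 1.1 Traditional and recentered balls

Suppose we observe $X\sim\mathcal N(\theta,I_p)$ with $p\ge3$. The traditional confidence set is the ball of radius $c$ around $X$, where $\Pr(\chi^2_p\le c^2)=1-\alpha$. Stein (1962) argued heuristically that the ball should be moved to a shrinkage estimator, such as
$$\delta^+(X)=\Big(1-\frac{a}{|X|^2}\Big)_+X.$$
The volume stays the same, so the question is whether
$$\Pr(|\delta^+(X)-\theta|\le c)>1-\alpha,\quad\text{for every }\theta.\tag{1}$$

### 1.2 The James–Stein constant

The constant of James and Stein (1961), and the customary choice, is $a=p-2$. Hwang and Casella (1982, 1984) proved (1) for $a$ up to roughly $0.8(p-2)$. For $a=p-2$ there has long been numerical evidence, but to our knowledge no proof; see the review by Casella and Hwang (2012).

In Theorem 1, we prove (1) for $a=p-2$ whenever $c^2\le3p+3$. This includes every $\alpha\ge0.01$ in every dimension $p\ge 3$. Some restriction on the level is necessary.

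### 1.3 Tests, orbits and an unknown variance

With an unknown variance, both the radius and the amount of shrinkage depend on a variance estimate. Conditioning on this estimate does not suffice, because the recentered ball shrinks too much when the estimate is large.

We instead use the perspective of Koning and van Meer (2025). They regard a set as a slice of a single test on the joint sample space, and analyze this test separately on each orbit of a group that preserves the model. We replace their permutations by rotations, whose orbits mix large and small variance estimates.

This leads to an explicit criterion for domination (Theorem 2). It also shows that the James–Stein ball dominates for $0.01\le\alpha\le0.5$, apart from at most finitely many pairs of dimension and degrees of freedom (Theorem 3).

### 1.4 Fuzzy prediction sets and smaller balls

For predicting a new observation from $n\ge4$ earlier ones, we obtain domination in every dimension $p\ge3$ and at every level (Theorem 4). The improvement therefore passes to fuzzy prediction sets, which report all levels at once.

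Finally, we consider the ball of Casella and Hwang (1983), which has a smaller radius and whose coverage has been supported numerically. We prove its validity in all sufficiently large dimensions (Theorem 5).

The conditions of Theorems 1, 2 and 4 are explicit. The thresholds in Theorems 3 and 5 are not, and we do not settle all the cases below them.

### 1.5 Related literature

Brown (1966) and Joshi (1967) proved that the traditional ball is inadmissible for a known variance. Hwang and Casella (1984) split the coverage probability along rays from the origin and show that it increases with $a$. We borrow their rays. On some rays the probability is no longer increasing at $a=p-2$, so we directly match the sample points that are lost with those that are gained.

Sets of smaller volume are constructed by Shinozaki (1989) and Tseng and Brown (1997), but these are not balls. Smaller balls are studied by Casella and Hwang (1983), Samworth (2005) and Abeysekera and Kabaila (2017), who check the minimum coverage numerically. For the recentered ball with an unknown variance, Hwang and Ullah (1994) and Takada (1998) give asymptotic results.

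Building prediction sets from conditional tests goes back to Faulkenberry (1973); see also Hoff (2023) and Tibshirani, Barber and Ramdas (2026). In point estimation, Cellier, Fourdrinier and Robert (1989) obtain domination for all spherical distributions with a residual vector. Our class of centers combines the monotone shrinkage of Baranchik (1970) with a limit on the translation, in the spirit of Efron and Morris (1972).

## 2 Relationship between recentered balls and tests

### 2.1 Recentered balls

Suppose we observe $(X,U)\in\mathbb R^p\times\mathbb R^\nu$, where $(X-\theta,U)\sim\mathcal N(0,\sigma^2I_N)$, $p\ge3$, $\nu\ge1$ and $N=p+\nu$. Write $s=|U|$ and $\xi=|X|/s$. We consider
$$\delta_\varphi=\Big(1-\frac{\varphi(\xi)}{\xi^2}\Big)X,\qquad T_\varphi=\frac{|\delta_\varphi-\theta|}{s},\qquad T_0=\frac{|X-\theta|}{s}.$$
The traditional ball is $\{\theta:T_0\le c\}$, where $\nu c^2/p$ is the upper $\alpha$-quantile of $F_{p,\nu}$.

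**Definition 1 (Shrinkage class).** For $a,b>0$ with $b^2\le a$, let $\mathcal B(a,b)$ consist of the continuous, non-decreasing functions $\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(\xi)\le\min(a,b\xi,\xi^2)$.

Such a center moves $X$ by at most $bs$. The positive-part James–Stein estimator has $\varphi=\min(a,\xi^2)\in\mathcal B(a,\sqrt a)$ with $a=(p-2)/(\nu+2)$, and we denote its statistic by $T_+$. For a known variance $\sigma=1$, we use the same notation with $s=1$ and $a=p-2$.

### 2.2 Background: slices, rotations and orbits

The recentered ball is a slice of the acceptance region of the test $\mathbb I\{T_\varphi>c\}$. Its volume does not depend on $\varphi$, so only the size of this test is at stake.

Rotations of $(X-\theta,U)$ preserve the model. Their orbits are the spheres $|X-\theta|^2+s^2=R^2$, and the data are uniform on their orbit. By scale invariance, the conditional law of $(T_0,T_\varphi)$ depends only on $t=|\theta|/R$. We write $P_t$ for this conditional probability.

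Since $P_t(T_0\le c)=1-\alpha$ for every $t$, it suffices to prove
$$P_t(T_\varphi\le c)>P_t(T_0\le c),\quad\text{for every }t\ge0.\tag{2}$$
This gives domination for every $(\theta,\sigma)$. It also gives domination under every spherical distribution of $(X-\theta,U)$ without an atom at zero.

### 2.3 Lost and gained points

We call a sample point *lost* if $T_0\le c<T_\varphi$, and *gained* if $T_\varphi\le c<T_0$. To describe these points, let
$$\mu=\frac{\theta^\top X}{s|X|},\qquad d=\sqrt{|\theta|^2/s^2-\mu^2},\qquad w=\xi-\mu,\qquad k=w-\frac{\varphi(\xi)}{\xi}.$$
Then $T_0^2=w^2+d^2$ and $T_\varphi^2=k^2+d^2$. For $d\le c$, we write $h=\sqrt{c^2-d^2}$.

**Lemma 1.** *Every lost point satisfies $|w|\le h<\mu$ and $k<-h$, and hence $|\theta|>cs$. The gained points have positive probability, on every orbit and for a known variance.*

*Proof.* A lost point has $|w|\le h<|k|$. As $-\mu\le k<w$, this forces $k<-h$ and $\mu>h$.

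Next, let $X-\theta$ point in the direction of $\theta$, or in any direction if $\theta=0$. Then $d=0$ and $w$ ranges over $(0,\infty)$. Since $k$ is continuous and $w-b\le k<w$, some $w>c$ has $|k|<c$. A neighborhood of this point is gained. ∎

## 3 Known variance

In Theorem 1, we establish (1) for the James–Stein constant. Its proof and all other omitted proofs are in Appendix A.

**Theorem 1.** *Let $X\sim\mathcal N(\theta,I_p)$, $p\ge3$, $a=p-2$ and $0<c^2\le3p+3$. Then*
$$\Pr(|\delta^+(X)-\theta|\le c)>\Pr(|X-\theta|\le c),\quad\text{for every }\theta.$$
*In particular, this holds for every $\alpha\ge0.01$, and for every $\alpha\ge e^{-1-0.45p}$.*

**Remark 1 (The level must be restricted).** If $|\theta|>c$, the recentered ball misses whenever $|X|^2\le a$. As $|\theta|\downarrow c$ and then $c\to\infty$, this event has probability $\exp\{-c^2/2+(1+o(1))c\sqrt a\}$. This eventually exceeds $\alpha=\exp\{-c^2/2+O(\log c)\}$. See Brown and Hwang (1989) for the general obstruction to domination at all levels.

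## 4 Unknown variance

### 4.1 An explicit criterion

We now give a condition under which the gained points outweigh the lost points on every orbit. It involves the logarithmic mean $L(x,z)=(z-x)/\log(z/x)$, with $L(x,x)=x$.

**Theorem 2.** *If $c\ge b$, let*
$$\kappa=1+(c-b)^2,\qquad x=\frac1\kappa\Big(a+b^2\,\frac{\kappa-1}{1+c^2}\Big),\qquad y=\frac{1+c^2-\kappa}{\sqrt{\kappa(1+c^2)}}.$$
*If $0<c<b\le1$, let $\kappa=1$, $x=a/(1-b^2/4)$ and $y=b^2$. Suppose that $bc<2\kappa$ and*
$$\Big(\frac N2+\gamma\Big)L(x,x+y)\le p-2,\qquad\text{where }\gamma=\frac{2\kappa}{2\kappa-bc}.\tag{3}$$
*Then (2) holds for every $\varphi\in\mathcal B(a,b)$.*

**Example 1 (One-way layout).** With ten groups of thirteen observations, we have $p=10$ and $\nu=120$. For $\alpha=0.05$, we have $c^2\approx0.1592$. The James–Stein estimator has $a=b^2=8/122$, so that $x\approx0.0654$, $y\approx0.1276$ and $\gamma\approx1.053$. The left side of (3) is about $7.79<8$, so the James–Stein ball dominates.

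Corollary 1 removes the level from the criterion.

**Corollary 1.** *Let $a,b\le1/3$ and $\bar a=a+b^2/2$. If*
$$(N+5/2)\big(\bar a+\sqrt{\bar a^2+b^2}\big)\le4(p-2),$$
*then (2) holds for every $\varphi\in\mathcal B(a,b)$ and every $c>0$.*

### 4.2 The James–Stein ball

Condition (3) does not reach the James–Stein constant for every $(p,\nu)$. In Theorem 3, we show that there can nevertheless be only finitely many exceptions to domination at the usual levels.

**Theorem 3.** *There is an absolute constant $N_0$ with the following property. If $p\ge3$, $\nu\ge1$, $p+\nu\ge N_0$ and $0.01\le\alpha\le0.5$, then $P_t(T_+\le c)>1-\alpha$ for every $t\ge0$.*

No relation between $p$ and $\nu$ is required. For large $p$, one residual degree of freedom suffices.

## 5 Prediction sets and e-values

### 5.1 Recentering the prediction ball

Let $Z_1,\dots,Z_{n+1}$ be i.i.d. $p$-variate normal, with an unknown mean and covariance $\sigma^2I_p$ for an unknown $\sigma$. Let $s^2=\sum_{i\le n}|Z_i-\bar Z_n|^2$ and $\nu=p(n-1)$. The James–Stein estimator based on the first $n$ observations is
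$$\delta_n=\Big(1-\frac{p-2}{\nu+2}\,\frac{s^2}{n|\bar Z_n|^2}\Big)_+\bar Z_n.$$
The traditional and recentered prediction balls for $Z_{n+1}$ are slices of $\{S_0\le c\}$ and $\{S_+\le c\}$, where
$$S_0=\sqrt{\frac n{n+1}}\,\frac{|Z_{n+1}-\bar Z_n|}{s},\qquad S_+=\sqrt{\frac n{n+1}}\,\frac{|Z_{n+1}-\delta_n|}{s}.$$

Both statistics are functions of all $n+1$ observations. The relevant rotations are those that fix the overall mean $\bar Z_{n+1}$, so an orbit $O$ is determined by $\bar Z_{n+1}$ and $\sum_{i\le n+1}|Z_i-\bar Z_{n+1}|^2$. On an orbit, the overall mean takes the role of $\theta$. The center then moves by much less than in the confidence problem, which allows us to apply Corollary 1.

**Theorem 4.** *Let $p\ge3$ and $n\ge4$. Then*
$$\Pr(S_+\le c\mid O)>\Pr(S_0\le c),\quad\text{for every }c>0\text{ and every orbit }O.$$

### 5.2 Fuzzy prediction sets

A fuzzy prediction set is a slice of an e-value, that is, of a non-negative statistic with expectation at most 1 (Koning and van Meer, 2025). In the present model, a natural choice is $f(S_0)$ with $f$ non-decreasing. The slices of $f(S_+)$ are translates of those of $f(S_0)$.

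The gain in Theorem 4 occurs on each orbit, where the distribution is known. We can therefore convert it into more evidence or a smaller set.

**Corollary 2.** *Let $p\ge3$ and $n\ge4$.*

1. *Let $f:[0,\infty)\to[0,\infty)$ be non-decreasing and not constant on $(0,\infty)$, with $\mathrm E[f(S_0)]=1$. Then $f(S_+)/\mathrm E[f(S_+)\mid O]$ has expectation 1, and it exceeds $f(S_+)$ wherever the latter is positive.*
2. *Let $\alpha\in(0,1)$, and let $c_O$ be the $(1-\alpha)$-quantile of $S_+$ on the orbit $O$. The slice of $\{S_+\le c_O\}$ has coverage $1-\alpha$. For every sample with $s>0$, its volume is strictly smaller than that of the traditional ball.*

The second construction is an orbitwise version of the quantile inversion considered by Samworth (2005).

## 6 Application: the empirical Bayes ball

We return to $X\sim\mathcal N(\theta,I_p)$ and $a=p-2$. Casella and Hwang (1983) propose the ball around $\delta^+(X)$ with squared radius
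$$v_E^2=M(c^2-p\log M),\qquad M=1-\frac{p-2}{\max(|X|^2,c^2)}.$$
If $c^2\ge p$, then $v_E^2$ increases with $M\in(0,1]$, so that $v_E<c$ for every sample. The difficulty is the coverage, which tends to $1-\alpha$ as $|\theta|\to\infty$. The proof of Theorem 3 leaves enough margin in this regime to absorb the smaller radius.

**Theorem 5.** *For every $\alpha\in(0,1/2)$ there is a $p_0$ such that, for all $p\ge p_0$ and every $\theta\in\mathbb R^p$,*
$$\Pr(|\delta^+(X)-\theta|\le v_E)>1-\alpha.$$

## References

- Abeysekera, W. and Kabaila, P. (2017). Optimized recentered confidence spheres for the multivariate normal mean. *Electron. J. Stat.* 11.
- Baranchik, A. J. (1970). A family of minimax estimators of the mean of a multivariate normal distribution. *Ann. Math. Statist.* 41.
- Brown, L. D. (1966). On the admissibility of invariant estimators of one or more location parameters. *Ann. Math. Statist.* 37.
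- Brown, L. D. and Hwang, J. T. (1989). Universal domination and stochastic domination: U-admissibility and U-inadmissibility of the least squares estimator. *Ann. Statist.* 17.
- Casella, G. and Hwang, J. T. (1983). Empirical Bayes confidence sets for the mean of a multivariate normal distribution. *J. Amer. Statist. Assoc.* 78.
- Casella, G. and Hwang, J. T. G. (2012). Shrinkage confidence procedures. *Statist. Sci.* 27.
- Cellier, D., Fourdrinier, D. and Robert, C. (1989). Robust shrinkage estimators of the location parameter for elliptically symmetric distributions. *J. Multivariate Anal.* 29.
- Efron, B. and Morris, C. (1972). Limiting the risk of Bayes and empirical Bayes estimators, Part II. *J. Amer. Statist. Assoc.* 67.
- Faulkenberry, G. D. (1973). A method of obtaining prediction intervals. *J. Amer. Statist. Assoc.* 68.
- Groeneveld, R. A. and Meeden, G. (1977). The mode, median, and mean inequality. *Amer. Statist.* 31.
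- Hoff, P. (2023). Bayes-optimal prediction with frequentist coverage control. *Bernoulli* 29.
- Hwang, J. T. and Casella, G. (1982). Minimax confidence sets for the mean of a multivariate normal distribution. *Ann. Statist.* 10.
- Hwang, J. T. and Casella, G. (1984). Improved set estimators for a multivariate normal mean. *Statist. Decisions*, Suppl. 1.
- Hwang, J. T. G. and Ullah, A. (1994). Confidence sets centered at James–Stein estimators: a surprise concerning the unknown-variance case. *J. Econometrics* 60.
- James, W. and Stein, C. (1961). Estimation with quadratic loss. *Proc. Fourth Berkeley Symp.* 1.
- Joshi, V. M. (1967). Inadmissibility of the usual confidence sets for the mean of a multivariate normal population. *Ann. Math. Statist.* 38.
- Koning, N. W. and van Meer, S. (2025). Fuzzy prediction sets: conformal prediction with e-values. arXiv:2509.13130.
- Samworth, R. (2005). Small confidence sets for the mean of a spherically symmetric distribution. *J. R. Stat. Soc. B* 67.
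- Shinozaki, N. (1989). Improved confidence sets for the mean of a multivariate normal distribution. *Ann. Inst. Statist. Math.* 41.
- Stein, C. (1962). Confidence sets for the mean of a multivariate normal distribution. *J. R. Stat. Soc. B* 24.
- Takada, Y. (1998). Asymptotic improvement of the usual confidence set in a multivariate normal distribution with unknown variance. *J. Multivariate Anal.* 64.
- Tibshirani, R. J., Barber, R. F. and Ramdas, A. (2026). Conformal prediction through the lens of hypothesis testing: universality, impossibility, and optimality. arXiv:2608.27310.
- Tseng, Y.-L. and Brown, L. D. (1997). Good exact confidence sets for a multivariate normal mean. *Ann. Statist.* 25.

## A Omitted proofs

The logarithmic mean is symmetric, homogeneous and increasing, with $\sqrt{xz}\le L(x,z)\le(x+z)/2$. Its reciprocal is the average of the convex, decreasing function $r\mapsto1/r$ over the interval with endpoints $x$ and $z$. This gives the following property.

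**(L)** The logarithmic mean of the endpoints of an interval in $(0,\infty)$ does not increase if the interval becomes longer and its midpoint does not move to the right.

### A.1 Proof of Theorem 1

For $|\theta|<c$, the claim follows from Lemma 1. For $|\theta|\ge c$, we prove the stronger statement
$$\Pr(|X|^2>a,\ |\delta^+(X)-\theta|<c)>1-\alpha.\tag{4}$$

Conditioning on $X/|X|$ fixes $\mu$ and $d$. The traditional ball has positive conditional coverage only if $d<c$ and $\mu\ge h$, so we assume both. The density of $\xi=|X|$ is then proportional to
$$g(\xi)=\xi^{a+1}\exp\{(h^2-(\xi-\mu)^2)/2\}.$$
Define $\sqrt a\le\xi_1<\xi_2$ by $\xi_1-a/\xi_1=\mu-h$ and $\xi_2-a/\xi_2=\mu+h$. It suffices to show that
$$\int_{\xi_1}^{\xi_2}g>\int_{\mu-h}^{\mu+h}g.$$
Put $u=a/\xi_1$, and define $y$ by $\mu+h=(1+y)\xi_1$. Then $2h=u+y\xi_1$.

**Case $y\le5/2$.** We match each $\xi\in(\mu-h,\min(\xi_1,\mu+h)]$ with
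$$\xi'=\sqrt{\xi_1^2+(\mu+h)^2-\xi^2}\ \ge\ \max(\xi_1,\mu+h).$$
This map preserves the measure $\xi\,d\xi$. Its image is bounded away from $\xi_2$, since
$$\xi'^2\le(\mu+h)^2+2a-a^2/\xi_1^2<(\mu+h)^2+2a-a^2/\xi_2^2=\xi_2^2.$$
As $\xi^2+\xi'^2$ is constant, we have $\xi+\xi'\le\xi_1+\mu+h=2\mu+u$. By (L),
$$\log\frac{g(\xi')/\xi'}{g(\xi)/\xi}=(\xi'-\xi)\Big[\frac a{L(\xi,\xi')}-\frac{\xi+\xi'-2\mu}2\Big]\ge(\xi'-\xi)\,u\Big[\frac1{L(1,1+y)}-\frac12\Big].$$
This is non-negative because $\log(7/2)>5/4$, which proves the claim.

**Case $y>5/2$.** The lost interval is $[\mu-h,\xi_1]$ and the gained interval is $[\mu+h,\xi_2]$.

On the gained interval, write $\xi=\mu+h+r$ and substitute $z=r\xi\in[0,a]$. We have $2hr+r^2\le z$ and $\xi^{a+1}\ge(\mu+h)^a\,dz/dr$. Hence
$$\int_{\mu+h}^{\xi_2}g\ge2(1+y)^a\xi_1^a(1-e^{-a/2}).$$

The function $\log g$ is concave, with $g(\xi_1)=\xi_1^{a+1}e^{ay/2}$ and $(\log g)'(\xi_1)=(y\xi_1+p/\xi_1)/2$. Since $y\xi_1<2c$ and $c^2\le4p$, we obtain
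$$\int_{\mu-h}^{\xi_1}g<\frac{2\xi_1^ae^{ay/2}}{y+p/\xi_1^2}\le\frac{2\xi_1^ae^{ay/2}}{y(1+y/16)}.$$

Let $K(y)=(1-e^{-a/2})\,y\,(1+y/16)$. It remains to show that
$$\log K(y)\ge a\{y/2-\log(1+y)\}.\tag{5}$$
We have $2c\ge a/\xi_1+y\xi_1\ge(1+y)\sqrt a$, so $y\le y_a:=\sqrt{12+36/a}-1$. The left side of (5) is concave and the right side is convex, so we only need to check $y=5/2$ and $y=y_a$.

At $y=5/2$, we have $K>1.13$, and the right side is negative. The derivative of $y/2-\log(1+y)$ with respect to $\Lambda=(1+y)^2$ is $1/(4\sqrt\Lambda)-1/(2\Lambda)\le1/32$. At $y_a$, the right side is therefore at most $(36-a/4)/32<1.12$.

- For $a=1,2,3$, the value $K(y_a)$ exceeds $3.19$, $3.6$ and $3.7$, respectively, whereas $e^{1.12}<3.07$.
- For $4\le a\le9$, we have $y_a\ge3$, so $K(y_a)>3.08$.
- For $a\ge10$, the right side is below $1.05$, and $K(y_a)\ge K(5/2)>2.87>e^{1.05}$.

This proves (5), and hence (4).

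**The levels.** Chernoff's bound gives $\Pr(\chi_p^2>3p+3)\le e^{-1}(\sqrt3/e)^p\le e^{-1-0.45p}$, which is below $0.01$ for $p\ge9$. For $p=3,\dots,8$, the 99% quantiles are $11.34$, $13.28$, $15.09$, $16.81$, $18.48$ and $20.09$. All are below $3p+3$. ∎

### A.2 Proof of Theorem 2

By Lemma 1, we may assume that the lost points have positive probability, so that $t>0$. We cut the orbit into curves of constant $d$. We show that the gained mass strictly exceeds the lost mass on each curve that contains a lost point.

**Step 1: the density on a curve.** Let $A=1+d^2$, $q=A+w^2=R^2/s^2$ and $q_0=1+c^2$. Then $\mu^2=t^2q-d^2$.

Let $\phi$ be the angle between $X$ and $\theta$. After integrating out the remaining angles, Lebesgue measure on $\mathbb R^N$ has density proportional to $\xi^{p-1}s^{N-1}\sin^{p-2}\phi$ in $(\xi,s,\phi)$. Since $(\mu,d)=(|\theta|/s)(\cos\phi,\sin\phi)$, its density in $(w,\mu,d)$ is proportional to
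$$\xi^{p-1}d^{p-2}(\mu^2+d^2)^{-(N+p)/2}.$$
On $\{\mu>0\}$, which contains all lost points, we replace $\mu$ by $t$ using $\partial\mu/\partial t=tq/\mu$. For fixed $(t,d)$, the density of $w$ is then proportional to
$$g(w)=\frac\xi\mu\,r^{p-2}q^{-N/2},\qquad r=\frac\xi{\sqrt q}.$$

Now fix $d\in(0,c)$ such that the curve contains a lost point. Lemma 1 gives $t^2q_0>c^2$, so that $t^2A-d^2>h^2/q_0$. Hence $\mu=\sqrt{t^2A-d^2+t^2w^2}$ exceeds $t|w|$, and $w/\mu$ is increasing. For $|w|\le h$, we also have $\mu^2-w^2=1+(t^2-1)q>0$. So $\xi=\mu+w$ is positive on $[-h,\infty)$, and the curve contains this whole range.

**Step 2: a covered interval.** Subscripts 1, 2 and $h$ denote evaluation at $w_1$, $w_2$ and $h$. Let $w_1=\sup\{w\ge-h:k(w)<-h\}$ and $u=w_1+h$. By continuity, $u=\varphi(\xi_1)/\xi_1$, so that
$$0<u\le b,\qquad u\xi_1\le a,\qquad\mu_1\ge h.$$
For $w=-h+u'$ with $0\le u'\le u$, we have
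$$q=q_0-2hu'+u'^2\ge1+(c-u')^2\ge\kappa.\tag{6}$$

The function $(w-h)\xi$ increases from 0 to $\infty$ on $[h,\infty)$. Let $w_2=h+u_2$ solve $u_2\xi_2=u\xi_1$. Then $w_2>\max(h,w_1)$.

The recentered ball covers on $J=[w_1,w_2]$. Indeed, $k\ge-h$ on $J$ by the choice of $w_1$, and $k\le h$ is immediate if $w\le h$. If $w\in J$ exceeds $h$, then $w\ge|w_1|$, so $\xi\ge\xi_1$. This gives $\varphi(\xi)\ge u\xi_1\ge(w-h)\xi$, which means that $k\le h$.

The traditional ball covers on $I=[-h,h]$, so it suffices to prove $\int_Jg>\int_Ig$.

**Step 3: comparing weighted lengths.** Let $B=bc/2<\kappa$ and $\omega=(q-B)\xi/\mu$. We claim that
$$\int_J\omega>\int_I\omega.\tag{7}$$
Put
$$l=\frac{w_2-w_1}2,\quad\bar w=\frac{w_1+w_2}2=\frac{u+u_2}2,\quad\varepsilon=\frac{2\bar w}{\mu_1+\mu_2},\quad z=t^2\varepsilon^2,\quad\lambda=\frac{\varepsilon+z}{1+\varepsilon}.$$
As $\mu>t|w|$, we have $z<1$ and $\lambda<1$. Moreover, $\mu_2-\mu_1=2t^2l\varepsilon$. From $u\xi_1=u_2\xi_2$, we get
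$$h-l=\frac{u-u_2}2=\bar w\,\frac{\xi_2-\xi_1}{\xi_2+\xi_1}=l\lambda.$$

Write $\Delta[f]=\frac1{2l}(\int_J-\int_I)f\,(\xi/\mu)\,dw$. Since $(\xi/\mu)\,dw=dw+t^{-2}d\mu$, direct integration gives $\Delta[1]=\varepsilon-\lambda$ and
$$\Delta[q]=(\varepsilon-\lambda)A+(1+\varepsilon)\bar w^2+l^2\Big(\varepsilon-\frac{2\varepsilon z}3-\lambda-\lambda^2-\frac{\lambda^3}3\Big).$$
Here, $\lambda-\varepsilon=(z-\varepsilon^2)/(1+\varepsilon)$ has the sign of $t-1$.

If $t\le1$, then $\Delta[1]\ge0$. Also $\Delta[q-q_0]>0$, because $q>q_0$ on $J\setminus I$ and $q\le q_0$ on $I$. As $q_0>B$, this gives (7).

If $t>1$, then expanding $\mu_1^2+\mu_2^2=t^2(q_1+q_2)-2d^2$ yields
$$(1-z)(\bar w^2-zl^2)=zA-\varepsilon^2d^2.$$
Hence $\bar w^2\ge zl^2+(\lambda-\varepsilon)A$. Substituting this bound and $z=\lambda(1+\varepsilon)-\varepsilon$, we find
$$\Delta[q]\ge-\frac{l^2}3(\lambda-\varepsilon)\{3\lambda+\lambda^2-\varepsilon(1-\lambda)\}\ge-(\lambda-\varepsilon)\,l^2\lambda(1+\lambda).$$
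Since $l^2\lambda(1+\lambda)=h(u-u_2)/2<B$, we conclude that $\Delta[q]>B\Delta[1]$, which is (7).

**Step 4: matching points.** Let $w_-=\min(h,w_1)$ and $w_+=\max(h,w_1)$. By (6), $\omega$ is positive on $[-h,w_-]$ and on $[w_+,w_2]$. We match $w\in[-h,w_-]$ with the point $w'\ge w_+$ that solves
$$\int_w^{w_-}\omega=\int_{w_+}^{w'}\omega.$$
By (7), the image is a proper closed subinterval of $[w_+,w_2]$. It therefore suffices to show that $G=g/\omega$ satisfies $G(w')\ge G(w)$.

Primes now denote evaluation at $w'$. Since $|w|\le h\le w'$, we have $q\le q_0\le q'$ and $\omega\le\omega'$. Thus $-1\le dw'/dw<0$.

Define $v=w/\sqrt q$ and $\chi=\operatorname{arsinh}(w/\sqrt A)$. Their derivatives $Aq^{-3/2}$ and $q^{-1/2}$ decrease with $q$. So $v+v'$ and $\chi+\chi'$ are non-decreasing in $w$, and
$$v+v'\le v_1+v_h,\qquad\chi+\chi'\le\chi_1+\chi_h.$$
With $\Sigma=\sinh(\chi_1+\chi_h)>0$, this gives
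$$\log\frac{q'}q\le\frac{q'-q}{\sqrt{qq'}}=(v'-v)\sinh(\chi+\chi')\le(v'-v)\Sigma.\tag{8}$$

Next, $r=m+v$, where $m=\mu/\sqrt q=\sqrt{t^2-d^2/q}$ increases with $q$. Hence $m\le m_h\le m'$, and (L) gives
$$\log\frac{r'}r\ge\log\frac{m_h+v'}{m_h+v}\ge\frac{v'-v}{L(m_h+v_1,m_h+v_h)}.\tag{9}$$

By (6), $\log\{(q'-B)/(q-B)\}\le\gamma\log(q'/q)$. As $G=r^{p-2}q^{-N/2}/(q-B)$, the bounds (8) and (9) show that $G(w')\ge G(w)$ whenever
$$(N/2+\gamma)\,L(\tilde x,\tilde x+\tilde y)\le p-2,$$
where
$$\tilde x=\Sigma(m_h+v_1),\qquad\tilde y=\Sigma(v_h-v_1)=\frac{q_0-q_1}{\sqrt{q_0q_1}}.$$
By (3), it remains to prove $\tilde x\le x$ and $\tilde y\le y$. The latter follows from $q_1\ge\kappa$.

**Step 5: bounding $\tilde x$.** We have $\Sigma=(h\sqrt{q_1}+w_1\sqrt{q_0})/A$ and $q_0-q_1=u(h-w_1)$. Rationalizing gives
$$\Sigma=\frac{u\sqrt{q_1}}Q,\qquad Q=q_1-\frac{uw_1\sqrt{q_1}}{\sqrt{q_0}+\sqrt{q_1}}.$$
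Let $\vartheta=(h-w_1)_+/(2h)\le1$. Since $\mu_1\ge h$,
$$\sqrt{q_1}\,(m_h-m_1)\le\sqrt{q_1}\,\frac{m_h^2-m_1^2}{2m_1}=\frac{d^2u(h-w_1)}{2\mu_1q_0}\le\frac{u\vartheta d^2}{q_0}.$$
As $\sqrt{q_1}(m_1+v_1)=\xi_1$, we obtain
$$\tilde x\le\frac{a+b^2\vartheta d^2/q_0}Q.$$
If $w_1\le0$, then $Q\ge q_1\ge\max(\kappa,A)$. If $w_1>0$, then $h<u$, $\vartheta\le1/2$ and
$$Q\ge q_1-uw_1=A-hw_1=1+c^2-hu.$$

Suppose $c\ge b$. If $w_1>0$, then $c^2-hu\ge c^2-b^2\ge(c-b)^2$, and also $c^2-hu\ge c(c-h)\ge d^2/2$. For either sign of $w_1$, we thus have $Q\ge\kappa$ and $\vartheta d^2\le Q-1$. Hence $\tilde x\le\{a+b^2(Q-1)/q_0\}/Q$. This decreases with $Q$ because $a\ge b^2$, so it is at most $x$.

Suppose $c<b\le1$. For either sign of $w_1$, we have $Q\ge A-u^2/4$. Hence $\tilde x\le(a+b^2d^2)/(1-b^2/4+d^2)\le x$. ∎

### A.3 Proof of Corollary 1

We have $c/\kappa\le b+1/2$, so $bc/(2\kappa)\le5/36$ and $\gamma<5/4$. As $L(x,x+y)\le x+y/2$, condition (3) follows from
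$$x+\frac y2\le\frac{\bar a+\sqrt{\bar a^2+b^2}}2.\tag{10}$$

For $c\ge b$, put $z=c-b$. Then
$$\sqrt{\kappa/q_0}\le1-\frac{q_0-\kappa}{2q_0}\le1-\frac{bz}{q_0}.$$
Consequently,
$$\frac{\kappa y}2=b\Big(z+\frac b2\Big)\sqrt{\kappa/q_0}\le b\Big(z+\frac b2\Big)-\frac{b^2z^2}{q_0}.$$
So $x+y/2\le(\bar a+bz)/(1+z^2)$, whose maximum over $z$ is the right side of (10).

For $c<b$, the left side of (10) equals $\bar a+ab^2/(4-b^2)\le\bar a+b^2/2$. The right side is at least $\bar a+b^2/2$, because $\bar a+\sqrt{\bar a^2+b^2}<1$. ∎

### A.4 Proof of Theorem 3

We measure lengths in units of $cs$. Let $\rho=T_0/c$, $\eta=|\theta|/(cs)$, $\beta=a/c^2$ and $\tau=t\sqrt{1+c^2}/c$. Then
$$\eta=\tau\sqrt{\frac{1+c^2\rho^2}{1+c^2}}$$
lies between $\tau$ and $\tau\rho$. For a known variance, we put $\eta=\tau=|\theta|/c$ and read $P_t$ as the unconditional probability.

Let $\zeta$ be the cosine of the angle between $X-\theta$ and $\theta$. Under $P_t$, it is symmetric and independent of $\rho$. Its even moments are at most those of $\mathcal N(0,1/p)$.

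Put $D=\xi^2/c^2=\eta^2+2\eta\rho\zeta+\rho^2$. The James–Stein estimator without the positive part has squared error
$$V=\rho^2-\frac\beta D(2\eta\rho\zeta+2\rho^2-\beta).$$
We have $T_+^2/c^2=V$ if $D\ge\beta$, and always $|T_+/c-\rho|\le\min(\sqrt\beta,\beta/\sqrt D)$.

Fix $\alpha_0>0$ and let $\alpha\in[\alpha_0,1/2]$. We use three facts, with positive constants that depend only on $\alpha_0$. They also hold for a known variance.

- **(F1)** $\beta_0\le\beta\le1$. The lower bound holds because the family $F_{p,\nu}$ is tight. The upper bound holds because $a$ is the mode of $T_0^2$, and the mode of an $F$ or chi-squared distribution is at most its median (Groeneveld and Meeden, 1977).
- **(F2)** $P_t(\rho\le y)\le Cy^4$ for $p\ge6$. This is Markov's inequality, as $\mathrm E[F_{p,\nu}^{-2}]\le27/2$.
- **(F3)** For $p\ge6$, there is a $\lambda\in[\lambda_0,C\sqrt p]$ such that $P_t(\log\rho^2>\ell)\le\alpha e^{-\lambda\ell}$ for all $\ell\in\mathbb R$.

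To see (F3), note that $\log\rho^2$ has a log-concave density, and hence a log-concave survival function. We take $\lambda$ to be its hazard rate at 0. The density is bounded by the maximal density of $\log\chi_p^2$, which is at most $\sqrt p$. For the lower bound, apply the inequality at a fixed $\ell<0$ for which (F2) gives $P_t(\log\rho^2>\ell)\ge3/4$.

We first treat distant orbits.

**Lemma 2.** *Along any sequence with $p\to\infty$, $\tau\to\infty$ and $\alpha\in[\alpha_0,1/2]$, we eventually have*
$$P_t\Big(\log\frac{T_+^2}{c^2}>-\frac\beta{4\tau^2}\Big)<\alpha.$$

*Proof.* If $4/\tau\le\rho\le1/2$, then $\sqrt D\ge3$ and $T_+/c\le5/6$. If $1/2\le\rho\le1-4/\tau$, then $\sqrt D\ge\tau/3$ and $T_+/c\le1-1/\tau$. For large $\tau$, the event does not occur in either range.

If $|\rho-1|\le4/\tau$, then $\eta=\tau+O(1)$ and $D=\tau^2+O(\tau)$. Therefore
$$\log\frac{T_+^2}{c^2}\le\log\rho^2-\frac{2\beta\zeta}\tau-\frac{\beta(2-\beta)}{\tau^2}+O\Big(\frac{|\zeta|}{\tau^2}+\frac1{\tau^3}\Big).$$
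For large $\tau$, the error term is at most $(\beta/4+C'\zeta^2)/\tau^2$. The event thus requires that $\rho<4/\tau$, or that $\log\rho^2$ exceeds
$$\ell(\zeta)=\frac{2\beta\zeta}\tau+\frac{\beta/2-C'\zeta^2}{\tau^2}.$$
The second alternative includes the remaining range $\rho>1+4/\tau$. By (F2) and (F3), the event has probability at most $\alpha\,\mathrm E[e^{-\lambda\ell(\zeta)}]+O(\tau^{-4})$.

The Cauchy–Schwarz inequality and the Gaussian moment bounds give
$$\mathrm E[e^{-\lambda\ell(\zeta)}]\le\exp\Big\{-\frac{\lambda\beta}{2\tau^2}+\frac{4\lambda^2}{p\tau^2}\Big\}\Big(1-\frac{4C'\lambda}{p\tau^2}\Big)^{-1/4}.$$
Since $\lambda\le C\sqrt p$, this is eventually at most $\exp\{-\lambda_0\beta_0/(4\tau^2)\}$. So $e^{-\lambda\ell(\zeta)}$ is an e-value with a margin of order at least $\tau^{-2}$, which absorbs the term $O(\tau^{-4})$. ∎

*Proof of Theorem 3.* Suppose there is a sequence of counterexamples with $N\to\infty$. Lost points have $1<\eta\le\tau$, so Lemma 1 forces $\tau>1$. Passing to a subsequence, we may assume that $\alpha$ converges, that $\tau\to\tau_\infty\in[1,\infty]$, and that $p$ is constant or tends to infinity.

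**Case $p\to\infty$, $\tau_\infty=\infty$.** This contradicts Lemma 2.

**Case $p\to\infty$, $\tau_\infty<\infty$.** A lost point has $\rho\le1<\eta$. It also has $V>1$, because dropping the positive part can only decrease $k<-h$. Hence
$$2\eta\rho\zeta(1+\beta-\rho^2)<(\rho^2-1)(\eta^2+\rho^2)-2\beta\rho^2+\beta^2\le(\rho^2-\beta)^2-1.$$
This gives $2\eta\rho\zeta<-(1+\rho^2-\beta)\le-\rho^2$, and so $\zeta<-\rho/(2\tau)$. By (F2) and $\mathrm E[\zeta^2]=1/p$, the lost probability tends to zero.

If $\zeta\ge0$ and $\rho>1$, then $1\le D\le(1+\tau)^2\rho^2$. So $T_+^2/c^2\le\rho^2-\varepsilon$, where $\varepsilon=\beta_0/(1+\tau)^2$. By (F3), the gained probability is at least $\frac\alpha2\{1-(1+\varepsilon)^{-\lambda_0}\}$. This is bounded away from zero, a contradiction.

**Case $p$ constant, $\tau_\infty<\infty$.** Now $\nu\to\infty$, $\nu a\to p-2$ and $\nu c^2\to c_\infty^2\le3p+3$. The density of $(\rho,\zeta)$ converges to its known-variance counterpart, and $\eta\to\tau_\infty$ pointwise. We apply Fatou's lemma to $\{D>\beta,V<1\}$. The limit inferior of the coverage is then at least the probability in (4), with radius $c_\infty$ and $|\theta|=\tau_\infty c_\infty\ge c_\infty$. This exceeds the limit of $1-\alpha$, a contradiction.

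**Case $p$ constant, $\tau_\infty=\infty$.** Let $b=\sqrt{a\beta_0}/2\le c$ and $\varphi=\min(a,b\xi,\xi^2)$. Neither $T_\varphi\le c$ nor $T_+\le c$ is possible if $\rho>2$. If $\rho\le2$, then eventually
$$\xi\ge c\big(\tau/\sqrt{1+c^2}-2\big)\ge a/b,$$
so that $T_\varphi=T_+$. The two tests thus agree on the orbit.

In Theorem 2, we have $x\le a$, $y\le2bc\le a$ and $\gamma\to1$. The left side of (3) is therefore at most $(3/4+o(1))(p-2)$. So (2) holds eventually, a contradiction. ∎

### A.5 Proof of Theorem 4

Put $X=\sqrt{n(n+1)}\,\bar Z_n$ and $\theta=\sqrt{n(n+1)}\,\bar Z_{n+1}$. Let $U\in\mathbb R^\nu$ contain orthonormal coordinates of the residuals $Z_i-\bar Z_n$, $i\le n$. Then
$$X-\theta=\sqrt{\frac n{n+1}}\,(\bar Z_n-Z_{n+1}),$$
and $(X-\theta,U)\sim\mathcal N(0,\sigma^2I_N)$ independently of $\theta$, with $N=pn$. Conditioning on $O$ means conditioning on $(\theta,R)$, which is the setting of Section 2.2.

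Substitution gives $S_0=T_0$ and $S_+=T_\varphi$, where
$$\varphi(\xi)=\min\Big(a,\frac{\xi^2}{n+1}\Big),\qquad a=\frac{p-2}{p(n-1)+2}.$$
We have $\varphi\in\mathcal B(a,b)$ for $b^2=a/(n+1)$, and $a,b<1/3$. Moreover, $\bar a/a\le1.1$ and $b^2/a^2\le(3n-1)/(n+1)$. By Corollary 1, it suffices that
$$\frac{pn+5/2}{p(n-1)+2}\Big(1.1+\sqrt{1.21+\frac{3n-1}{n+1}}\Big)\le4.$$
For $n=4$, the left side is at most $\frac43(1.1+\sqrt{3.41})<3.93$. For $n\ge5$, it is at most $\frac54(1.1+\sqrt{4.21})<3.95$. ∎

### A.6 Proof of Corollary 2

On each orbit, $S_+$ is unbounded. It has no atoms, because its square is pieced together from two non-constant analytic functions. Integrating the tail inequalities of Theorem 4 gives $0<\mathrm E[f(S_+)\mid O]<1$, which proves the first claim.

For the second claim, the coverage is $1-\alpha$ on each orbit. Theorem 4 gives $c_O<c$, so the slice lies inside the recentered ball. After rescaling the orbit to the unit sphere, $S_+$ is continuous in $t$. Hence $P_t(S_+<c')$ is lower semicontinuous in $t$ for every $c'$, and $c_O$ is locally bounded away from $c$. As $t$ is continuous in $Z_{n+1}$, the slice omits a neighborhood of each boundary point of the ball. ∎

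### A.7 Proof of Theorem 5

We use the known-variance notation of Appendix A.4. As $p\to\infty$, the ratio $(c^2-p)/\sqrt p$ tends to a positive constant, and $\beta\to1$. Suppose there is a sequence of counterexamples with $p\to\infty$ and $\tau\to\tau_\infty\in[0,\infty]$.

**Case $\tau_\infty=\infty$.** On $\{T_+\le c\}$, we have $\rho\le2$, so $1-M=O(\tau^{-2})$ uniformly. On this event,
$$v_E^2/c^2=1-(1-M)(1-p/c^2)+O(\tau^{-4})=1-o(\tau^{-2}).$$
By Lemma 2, the coverage eventually exceeds $1-\alpha$.

**Case $0<\tau_\infty<\infty$.** We have $\rho\to1$ and $\zeta\to0$ in probability. Both $M$ and $T_+^2/c^2$ then converge to $M_\infty=\tau_\infty^2/(1+\tau_\infty^2)$. Since $v_E^2/c^2$ converges to $M_\infty(1-\log M_\infty)>M_\infty$, the coverage tends to 1.

**Case $\tau_\infty=0$.** We have $|X|^2-a=|\theta|^2+O_P(\sqrt p)$ and $M\to0$ in probability. Moreover,
$$pM=(1+o_P(1))\max(|X|^2-a,\ c^2-a).$$
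As $c^2-a$ is of order $\sqrt p$, this gives $|\theta|^2=O_P(pM)$. Since $|\delta^+(X)|\le M|X|$, it follows that $T_+^2=O_P(pM)$. But $v_E^2\ge pM\log(1/M)$, so the coverage tends to 1.

Each case contradicts the choice of the sequence. ∎
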